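\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mC}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rGL}{\mathrm{GL}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Av}{Av}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Main}{Main Result}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Bombieri inequalities for Cartan products]{Sharp Bombieri inequalities for Cartan products of highest weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least possible norm of the Cartan product of two unit vectors, which for the projective space is given by Bombieri's inequality. We determine it, with all the cases of equality, for any two multiples of cominuscule weights, and hence on every irreducible compact Hermitian symmetric space. We do the same for pairs of weights of $\rGL_n$ with separated supports. In these cases a highest and a lowest weight vector give the minimum, and we show that this fails for general weights.
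\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Lower bounds for the norm of a product of polynomials are a basic tool in Diophantine approximation and in the theory of factorisation. For the unitarily invariant norm $\|\sum c_\alpha z^\alpha\|^2=\sum |c_\alpha|^2\alpha!/|\alpha|!$, the optimal bound is \emph{Bombieri's inequality} \cite{bbem}: homogeneous polynomials $f$ and $g$ of degrees $a$ and $b$ satisfy
\begin{align}\label{eq:bombieri}
\|fg\|^2\geq \frac{a!\,b!}{(a+b)!}\,\|f\|^2\|g\|^2 .
\end{align}
Reznick \cite{rez} shows that equality holds exactly when $f$ and $g$ involve disjoint sets of variables in suitable unitary coordinates. Pinasco \cite{pin} deduces from \eqref{eq:bombieri} the optimal inequality for the supremum norm, and Aldaz and Render \cite{ar} study the situation where $f$ is fixed and $b$ grows.

Multiplication of homogeneous polynomials is the simplest instance of the \emph{Cartan product}. Let $K$ be a compact connected Lie group and $V_\lambda$ its irreducible unitary representation of highest weight $\lambda$. The tensor product $V_\lambda\otimes V_\mu$ contains $V_{\lambda+\mu}$ exactly once, and we write $P$ for the orthogonal projector onto this \emph{Cartan component}. Under the Borel--Weil theorem, $P$ becomes the multiplication of sections of line bundles on the flag variety. In particular $P$ kills no nonzero decomposable tensor (see \cite{baur} for the algebraic side of this topic), and
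\begin{align*}
c(\lambda,\mu):=\min\bigl\{\|P(v\otimes w)\|^2 \bigm| v\in V_\lambda,\ w\in V_\mu,\ \|v\|=\|w\|=1\bigr\}
\end{align*}
is positive. The corresponding maximum is $1$, and maxima of this kind underlie the Wehrl inequalities with even exponents; see for instance \cite{vhz}. The present article concerns the minimum:
\begin{quotation}
what is the value of $c(\lambda,\mu)$, and which pairs of vectors attain it?
\end{quotation}
In \eqref{eq:bombieri} the minimum is attained by $z_1^a$ and $z_n^b$, that is, by a highest and a lowest weight vector. We call such a pair \emph{opposite}.

\subsection{Main result and relation to earlier work}
A fundamental weight of a simple Lie algebra is \emph{cominuscule} if its simple root occurs in the highest root with coefficient one. The positive multiples of these weights correspond to the ample line bundles on the irreducible compact Hermitian symmetric spaces. Put $(x)_a=x(x+1)\cdots(x+a-1)$.

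\begin{Main}[summary of Theorems~\ref{thm:comin} and \ref{thm:GL}]
An opposite pair attains $c(\lambda,\mu)$ in each of the following cases.
\begin{enumerate}
\item The group $K$ is simple, and $\lambda=a\varpi$, $\mu=b\varpi'$ for cominuscule weights $\varpi$ and $\varpi'$. In this case
\[
c(\lambda,\mu)=\prod_{s=1}^r\frac{(n_s)_a\,(n_s)_b}{(n_s)_{a+b}},
\]
where the numbers $n_1,\dots,n_r$ depend only on $(\varpi,\varpi')$ and are listed in Appendix~\ref{sec:table}.
\item The group $K$ is $\rU(n)$, the weight $\mu$ is a partition with at most $p$ rows, and $\lambda_1=\dots=\lambda_p$. In this case $c(\lambda,\mu)$ is given by the hook formula \eqref{eq:hook}.
\end{enumerate}
\end{Main}

\begin{rmk}
The first case settles the problem on all irreducible compact Hermitian symmetric spaces. For $a=b=1$, the constant is $\frac12-\frac1N$ on the quadric in $\mathbf{P}^{N-1}$, $\frac25$ on the Cayley plane and $\frac38$ on the Freudenthal variety. We do \emph{not} determine $c(\lambda,\mu)$ for arbitrary weights. Some hypothesis is necessary in the statement above, since opposite pairs need not be optimal even for $\mathrm{SU}(3)$ (Proposition~\ref{prop:counter}).
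\end{rmk}

Two parts of the problem are within reach of earlier work. First, for partitions $\lambda$ and $\mu$, one may realise $V_\lambda$ and $V_\mu$ in the polynomial ring of $n\times n$ matrices. Then \eqref{eq:bombieri} gives
\begin{align}\label{eq:stable}
c(\lambda,\mu)\geq H_\lambda H_\mu/H_{\lambda+\mu},
\end{align}
where $H_\lambda$ is the product of the hook lengths of $\lambda$. This is sharp when $\lambda$ and $\mu$ have at most $n$ rows in total. Together with duality, it covers the ordinary Grassmannians and all the pairs in which $\mu$ has one row. It is not sharp in general: for $n=4$, $\lambda=(2,2,1,0)$ and $\mu=(2,1,0,0)$, it gives $1/8$ both for the pair and for its dual, whereas Theorem~\ref{thm:GL} gives $c(\lambda,\mu)=5/32$. Secondly, for $\lambda=\mu$ the operator which we study is essentially the Berezin transform, whose eigenvalues on compact Hermitian symmetric spaces are computed by Zhang \cite{zha}. The case $\lambda=\mu$ of Theorem~\ref{thm:comin} can therefore also be obtained from his formula and Lemma~\ref{lem:reduction}. We have not found the remaining cases, or the counterexample, in the literature.

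\subsection{Strategy and organisation of the article}
The projector $P$ has a large kernel, but its \emph{partial transpose} $B$ is positive definite and takes the same values on decomposable tensors. We prove that the least eigenvalue of $B$ occurs on the Cartan component of $V_\lambda\otimes V_\mu^\vee$. In the cominuscule case, a commutation relation with the Casimir operator allows us to lower any other eigenvalue. For $\rGL_n$, we factorise $B^{-1}$ into operators attached to the columns of $\mu$, all of which attain their norms at the same vector.

These techniques come from the theory of rational $R$-matrices. The commutation relation and its transpose are forms of the intertwining relation and of crossing symmetry, and the resulting recursion is that of the tensor product graph \cite{krs,mac} and of spectrum generating operators \cite{boo}. The factorisation is a fusion product in the sense of \cite{che}, and we derive it from an orthogonality relation of the kind used in Weingarten calculus \cite{cm}. All the identities which we need are proved directly below.

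Section~\ref{sec:main} contains the precise statements, their consequence for $L^q$-norms and the counterexample. Theorem~\ref{thm:comin} is proved in Sections~\ref{sec:casimir} and \ref{sec:constant}, and Theorem~\ref{thm:GL} in Section~\ref{sec:GL}. The root data are collected in Appendix~\ref{sec:table}.

\subsection{Basic notation}
Let $\g=\gn^-\oplus\mathfrak{h}\oplus\gn$ be the complexification of the Lie algebra $\mathfrak{k}$ of $K$, and $\rho$ half the sum of the positive roots. We fix an invariant form $(\cdot,\cdot)$ on $\g$. It is the trace form for $\mathfrak{gl}_n$, and for simple $\g$ it gives the long roots squared length $2$. Root vectors $e_\alpha,f_\alpha$ $(\alpha>0)$ satisfy $(e_\alpha,f_\alpha)=1$. For an orthonormal basis $\{X_p\}$ of $\sqrt{-1}\,\mathfrak{k}$, the Casimir element $\sum_pX_p^2$ acts on $V_\nu$ by $C_\nu:=(\nu,\nu+2\rho)$. For simple $\g$, it acts on $\g$ by $2h^\vee$, where $h^\vee$ is the dual Coxeter number.

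On a tensor product of two representations, we write $X^{(1)}=X\otimes1$, $X^{(2)}=1\otimes X$ and $\Delta X=X^{(1)}+X^{(2)}$. The self-adjoint operator $\Omega:=\sum_pX_p\otimes X_p$ acts on the $V_\nu$-isotypic part of $V_\lambda\otimes V_\mu$ by $\frac12(C_\nu-C_\lambda-C_\mu)$. Its largest eigenvalue is $(\lambda,\mu)$, and the corresponding eigenspace is the Cartan component.

We put $d_\lambda=\dim V_\lambda$, and let $v_\lambda$ and $v_\lambda^-$ be a highest and a lowest weight vector of norm one. Inner products are linear in the first variable. For a vector $w$, we write $\bar w=\langle\cdot,w\rangle$ for the corresponding vector of the dual representation, and $[w]$ for the operator $\langle\cdot,w\rangle w$. The highest weight of $V_\mu^\vee$ is denoted by $\mu^\vee$. The Haar measure of $K$ has total mass one, and $\Av(Z):=\int_KkZk^{-1}\,dk$ for an operator $Z$. Finally, $\{Z,Z'\}:=ZZ'+Z'Z$.

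\section{Main results}\label{sec:main}

\subsection{The Cartan projector and its partial transpose}
For $v\in V_\lambda$, define a function on $K$ by $\phi_v(k)=\langle v,kv_\lambda\rangle$. Schur's lemma gives $P=d_{\lambda+\mu}\Av([v_\lambda]\otimes[v_\mu])$, and thus
\begin{align}\label{eq:integral}
\|v\|^2=d_\lambda\int_K|\phi_v|^2\,dk,\qquad
\|P(v\otimes w)\|^2=d_{\lambda+\mu}\int_K|\phi_v\phi_w|^2\,dk .
\end{align}
Let $Z\mapsto Z^\Gamma$ be the linear map from $\mathrm{End}(V_\lambda\otimes V_\mu)$ to $\mathrm{End}(V_\lambda\otimes V_\mu^\vee)$ which sends $Z_1\otimes Z_2$ to $Z_1\otimes{}^tZ_2$. Since ${}^t[w]=[\bar w]$, we have
\begin{align}\label{eq:B}
B:=P^\Gamma=d_{\lambda+\mu}\Av([v_\lambda\otimes\bar v_\mu]).
\end{align}
This operator commutes with $K$. It is positive definite, because the tensor product $v_\lambda\otimes\bar v_\mu$ of a highest and a lowest weight vector generates $V_\lambda\otimes V_\mu^\vee$. Let $\cC\cong V_{\lambda+\mu^\vee}$ be the Cartan component of $V_\lambda\otimes V_\mu^\vee$, put
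\[
c^{\op}(\lambda,\mu):=\|P(v_\lambda\otimes v_\mu^-)\|^2,
\]
and consider the following condition:
\begin{itemize}
\item[(S)] the eigenspace of $B$ for its least eigenvalue is $\cC$.
\end{itemize}

\begin{lem}\label{lem:reduction}
The operator $B$ acts on $\cC$ by $c^{\op}(\lambda,\mu)$. If {\rm (S)} holds, then
\begin{align}\label{eq:main}
\|P(v\otimes w)\|^2\geq c^{\op}(\lambda,\mu)\,\|v\|^2\|w\|^2\qquad(v\in V_\lambda,\ w\in V_\mu),
\end{align}
with equality if and only if $v\otimes\bar w\in\cC$. In particular $c(\lambda,\mu)=c^{\op}(\lambda,\mu)$.
\end{lem}

\begin{proof}
By \eqref{eq:integral} and \eqref{eq:B}, we have $\|P(v\otimes w)\|^2=\langle B(v\otimes\bar w),v\otimes\bar w\rangle$. The representation $\cC$ has multiplicity one, so $B$ is scalar on it, and its highest weight vector is $v_\lambda\otimes\overline{v_\mu^-}$. All the assertions follow.
\end{proof}

\subsection{Multiples of cominuscule weights}\label{subsec:comin}
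Let $K$ be simple and simply connected. Let $\varpi$ and $\varpi'$ be cominuscule weights, possibly equal, with simple roots $\alpha_i$ and $\alpha_j$. These roots are long, so $(\varpi,\alpha)$ and $(\varpi',\alpha)$ lie in $\{0,\pm1\}$ for every root $\alpha$. We obtain a grading $\g=\gp^-\oplus\gl\oplus\gp^+$ by $\varpi$, in which $\gp^\pm$ are abelian. Let $\Psi=\{\alpha\mid(\varpi,\alpha)=1\}$ be the set of roots of $\gp^+$.

Put $\tau_0=\varpi'$. As long as there is a root $\beta\in\Psi$ with $(\tau_{s-1},\beta)=1$, let $\beta_s$ be such a root of least height and put $\tau_s=\tau_{s-1}-\beta_s$. The resulting sequence $\beta_1,\dots,\beta_r$ is written out in Appendix~\ref{sec:table}. Each $\beta_s$ is long, and therefore each $\tau_s$ is conjugate to $\varpi'$ under the Weyl group. We set
\[
n_s:=\tfrac12(\rho,\beta_1+\beta_s)\qquad(1\leq s\leq r).
\]

\begin{thm}[Main Result I]\label{thm:comin}
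Let $\lambda=a\varpi$ and $\mu=b\varpi'$ with positive integers $a$ and $b$. Then {\rm (S)} holds, and
\begin{align}\label{eq:comin}
c(\lambda,\mu)=c^{\op}(\lambda,\mu)=\prod_{s=1}^r\frac{(n_s)_a\,(n_s)_b}{(n_s)_{a+b}}.
\end{align}
\end{thm}

For the projective space we have $r=n_1=1$, and we recover \eqref{eq:bombieri}.

\subsection{Separated weights of $\rGL_n$}
Let $K=\rU(n)$. We identify a partition $\mu$ with its set of boxes $(i,j)$, where $1\leq j\leq\mu_i$.

\begin{thm}[Main Result II]\label{thm:GL}
Let $1\leq p\leq n$. Let $\mu$ be a partition with at most $p$ rows, and $\lambda=(\lambda_1,\dots,\lambda_n)$ a dominant weight with $\lambda_1=\dots=\lambda_p$. Then {\rm (S)} holds, and
\begin{align}\label{eq:hook}
c(\lambda,\mu)=c^{\op}(\lambda,\mu)=\frac{H_\mu\,d_{\lambda+\mu}}{d_\lambda}\prod_{(i,j)\in\mu}\frac1{\lambda_1-\lambda_{n+1-i}+n-i+j}.
\end{align}
\end{thm}

Twisting by the determinant does not affect the problem. The hypothesis thus says that the Dynkin labels of one weight are supported in $\{1,\dots,p\}$ and those of the other in $\{p,\dots,n-1\}$.

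\subsection{Other norms}
Both hypotheses are stable under $(\lambda,\mu)\mapsto(N\lambda,N\mu)$. We may therefore take powers, as Pinasco \cite{pin} does for polynomials.

\begin{cor}
Let $(\lambda,\mu)$ be as in Theorem~\ref{thm:comin} or \ref{thm:GL}, and let $q$ be a positive even integer or $\infty$. Then the ratio $\|\phi_v\phi_w\|_q/(\|\phi_v\|_q\|\phi_w\|_q)$ of norms in $L^q(K)$ attains its minimum over nonzero $v$ and $w$ at $(v_\lambda,v_\mu^-)$. In the situation of Theorem~\ref{thm:comin}, the minimum for $q=\infty$ is
\[
\left(\frac{a^ab^b}{(a+b)^{a+b}}\right)^{r/2}.
\]
\end{cor}

\begin{proof}
The function $\phi_v^N$ is attached to a vector of $V_{N\lambda}$, and the $N$-th powers of an opposite pair are opposite. Hence the assertion for $q=2N$ is \eqref{eq:main} for $(N\lambda,N\mu)$, rewritten by \eqref{eq:integral}. The minimum is the $2N$-th root of $c(N\lambda,N\mu)\,d_{N\lambda}d_{N\mu}/d_{N(\lambda+\mu)}$. Now let $N\to\infty$. The dimensions grow polynomially, and Stirling's formula applied to \eqref{eq:comin} gives the last assertion.
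\end{proof}

\subsection{Failure for general weights}

\begin{prop}\label{prop:counter}
Let $K=\mathrm{SU}(3)$, $\lambda=2\varpi_1+\varpi_2$ and $\mu=\varpi_1+2\varpi_2$. Then
\[
c(\lambda,\mu)\leq\frac{50}{945}<\frac{52}{945}=c^{\op}(\lambda,\mu).
\]
\end{prop}

\begin{proof}
Let $u_1,u_2,u_3$ be the standard basis of $\mC^3$. We may take $v_\lambda=u_1^{\otimes2}\otimes\bar u_3$ and $v_\mu=u_1\otimes\bar u_3^{\otimes2}$. The unit vectors $w_i=u_i\otimes\bar u_1^{\otimes2}$ $(i=2,3)$ are extremal weight vectors of $V_\mu$, and $w_3=v_\mu^-$. By \eqref{eq:integral},
\[
\|P(v_\lambda\otimes w_i)\|^2=64\int_K|k_{11}|^4|k_{13}|^4\,|k_{i1}|^2|k_{33}|^2\,dk .
\]
Put $x=|k_{11}|^2$, $y=|k_{13}|^2$ and $z=1-x-y$. The vectors $\xi=(k_{21},k_{31})$ and $\eta=(k_{23},k_{33})$ satisfy $\|\xi\|^2\|\eta\|^2=z+xy$ and $|\langle\xi,\eta\rangle|^2=xy$. We average over the subgroup $\mathrm{SU}(2)$ acting on the last two rows. Then $|k_{31}k_{33}|^2$ and $|k_{21}k_{33}|^2$ are respectively replaced by
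\[
\frac{\|\xi\|^2\|\eta\|^2+|\langle\xi,\eta\rangle|^2}6=\frac{z+2xy}6,\qquad
\frac{2\|\xi\|^2\|\eta\|^2-|\langle\xi,\eta\rangle|^2}6=\frac{2z+xy}6 .
\]
As $(x,y,z)$ is uniformly distributed on the simplex, the integrals of $x^2y^2z$ and $x^3y^3$ are $1/630$ and $1/560$. We obtain $52/945$ for $w_3$ and $50/945$ for $w_2$.
\end{proof}

\section{The least eigenvalue in the cominuscule case}\label{sec:casimir}

In this section and the next, $\lambda$ and $\mu$ are as in Theorem~\ref{thm:comin}. We put
\[
\kappa:=\tfrac12(C_{\lambda+\mu}-C_{\lambda+\mu-\beta_1})=a+b+(\rho,\beta_1)-1>0 .
\]

\subsection{A commutation relation for the Cartan projector}

\begin{lem}\label{lem:P}
For $X\in\g$, the following identity holds on $V_\lambda\otimes V_\mu${\rm :}
\begin{align}\label{eq:P}
\{P,[\Omega,X^{(1)}]\}=\kappa\,[P,X^{(1)}].
\end{align}
The same identity holds with $X^{(2)}$ in place of $X^{(1)}$.
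\end{lem}

\begin{proof}
Let $U$ be the image of the equivariant map
\[
\g\otimes V_{\lambda+\mu}\longrightarrow V_\lambda\otimes V_\mu\,;\quad X\otimes y\longmapsto(1-P)X^{(1)}y .
\]
The source is generated over $\cU(\gn^-)$ by $\g\otimes(v_\lambda\otimes v_\mu)$. Hence $U$ is generated over $\cU(\gn^-)$ by the vectors $y(X):=(1-P)(Xv_\lambda\otimes v_\mu)$. We have $y(X)=0$ if $X$ preserves one of the lines $\mC v_\lambda$ and $\mC v_\mu$. It therefore suffices to take $X=f_\alpha$ with $(\varpi,\alpha)=(\varpi',\alpha)=1$.

The support of a root is connected. Thus $\beta_1$ is the sum of the simple roots on the path from $\alpha_i$ to $\alpha_j$ in the Dynkin diagram, and every such $\alpha$ satisfies $\alpha\geq\beta_1$. Two comparable positive roots are joined by a chain of roots whose successive differences are simple. In a chain from $\beta_1$ to $\alpha$, these simple roots $\alpha_k$ are different from $\alpha_i$ and $\alpha_j$. For such $k$, the element $f_{\alpha_k}$ kills $v_\lambda$ and $v_\mu$, and so $f_{\alpha_k}y(X)=y([f_{\alpha_k},X])$. We conclude that $U=\cU(\gn^-)y(f_{\beta_1})$. Hence $U$ is zero or irreducible of highest weight $\lambda+\mu-\beta_1$, and $\Omega$ acts on it by $(\lambda,\mu)-\kappa$. This gives
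\[
[\Omega,X^{(1)}]P=-\kappa(1-P)X^{(1)}P,\qquad P[\Omega,X^{(1)}]=\kappa PX^{(1)}(1-P),
\]
where the second identity is the adjoint of the first one for $X^*$. Their sum is \eqref{eq:P}. The last assertion holds because $\Delta X$ commutes with $P$ and $\Omega$.
\end{proof}

\subsection{The transposed relation}

\begin{lem}\label{lem:B}
For $X\in\g$, the following identity holds on $V_\lambda\otimes V_\mu^\vee${\rm :}
\begin{align}\label{eq:Brel}
\{B,[\Omega,X^{(1)}]\}+(\kappa+h^\vee)\,[B,X^{(1)}]=0 .
\end{align}
\end{lem}

\begin{proof}
Write $[X_p,X]=\sum_qc_{qp}X_q$. Invariance of the form gives $c_{qp}=-c_{pq}$. On any tensor product we have $\Theta:=[\Omega,X^{(1)}]=\sum c_{qp}X_q\otimes X_p$, and in $\cU(\g)$ we have
\begin{align}\label{eq:dualcox}
\sum_{p,q}c_{qp}X_qX_p=-\sum_{p,q}c_{qp}X_pX_q=\frac12\sum_p[[X_p,X],X_p]=-h^\vee X .
\end{align}
Transposition reverses products in the second factor, and $X_p$ acts on $V_\mu^\vee$ by $-{}^tX_p$. Therefore
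\[
\{P,\Theta\}^\Gamma=-\sum_{p,q}c_{qp}\bigl(X_p^{(2)}BX_q^{(1)}+X_q^{(1)}BX_p^{(2)}\bigr).
\]
Substitute $X_p^{(2)}=\Delta X_p-X_p^{(1)}$. The expression $X_p^{(1)}BX_q^{(1)}+X_q^{(1)}BX_p^{(1)}$ is symmetric in $(p,q)$, so it contributes nothing. As $\Delta X_p$ commutes with $B$, we obtain from \eqref{eq:dualcox}
\begin{align*}
\{P,\Theta\}^\Gamma&=-B\sum c_{qp}(\Delta X_p)X_q^{(1)}-\sum c_{qp}X_q^{(1)}(\Delta X_p)B\\
&=-B(\Theta+h^\vee X^{(1)})-(\Theta-h^\vee X^{(1)})B .
\end{align*}
By Lemma~\ref{lem:P}, this equals $\kappa[P,X^{(1)}]^\Gamma=\kappa[B,X^{(1)}]$.
\end{proof}

\begin{proof}[Proof of {\rm (S)} in Theorem~\ref{thm:comin}]
Let $\theta>0$ be the least eigenvalue of $B$. Its eigenspace is a subrepresentation, so it suffices to show that every highest weight vector $F$ in it belongs to $\cC$. If $X^{(1)}F=0$ for all $X\in\gn$, then $F=v_\lambda\otimes w$ with $\gn w=0$, and hence $F\in\cC$.

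Otherwise, choose a positive root $\beta$ of greatest height such that $F':=e_\beta^{(1)}F\neq0$. For every positive root $\alpha$, we have $(\Delta e_\alpha)F'=[e_\alpha,e_\beta]^{(1)}F=0$. Thus $F'$ is again a highest weight vector. If $\nu$ is the weight of $F$, it follows that
\[
[\Omega,e_\beta^{(1)}]F=\delta F'\quad\text{with}\quad\delta=\tfrac12(C_{\nu+\beta}-C_\nu)=(\nu+\rho,\beta)+\tfrac12(\beta,\beta)>0 .
\]
Applying \eqref{eq:Brel} with $X=e_\beta$ to $F$, we find
\[
BF'=\frac{\kappa+h^\vee-\delta}{\kappa+h^\vee+\delta}\,\theta F',
\]
which contradicts the minimality of $\theta$.
\end{proof}

\section{Evaluation of the constant}\label{sec:constant}

It remains to compute $c^{\op}(\lambda,\mu)$. When $\varpi=\varpi'$, one could use the norm formula of Faraut and Kor\'anyi \cite{fk}. The argument below treats all the pairs at once.

Define $\iota\colon V_\mu\to V_\lambda\otimes V_\mu$ by $\iota(w)=v_\lambda\otimes w$, and put $T=\iota^*P\iota$. Then $Tv_\mu=v_\mu$ and $c^{\op}(\lambda,\mu)=\langle Tv_\mu^-,v_\mu^-\rangle$. Since $\gl$ preserves the line $\mC v_\lambda$, the operator $T$ commutes with $\gl$. We also put $D=\sum_{\beta\in\Psi}f_\beta e_\beta$.

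\begin{lem}\label{lem:T}
For $X\in\gp^-$, we have $a\{T,X\}+[T,[D,X]]+\kappa[T,X]=0$ on $V_\mu$.
\end{lem}

\begin{proof}
Write $\Omega=\Omega_{\gl}+\sum_{\beta\in\Psi}(e_\beta\otimes f_\beta+f_\beta\otimes e_\beta)$ with $\Omega_{\gl}\in\gl\otimes\gl$. As $\gp^-$ is abelian,
\[
[\Omega,X^{(2)}]=[\Omega_{\gl},X^{(2)}]+\sum_{\beta\in\Psi}f_\beta\otimes[e_\beta,X].
\]
Let $h_\lambda\in\mathfrak h$ correspond to $\lambda$ under the invariant form. We have $\Omega_{\gl}\iota=\iota h_\lambda$, $\iota^*\Omega_{\gl}=h_\lambda\iota^*$, $[h_\lambda,X]=-aX$ and $\iota^*f_\beta^{(1)}=0$. Consequently
\[
\iota^*[\Omega,X^{(2)}]=-aX\iota^*,\qquad
[\Omega,X^{(2)}]\iota=-a\,\iota X+\sum_{\beta\in\Psi}f_\beta^{(1)}\iota\,[e_\beta,X].
\]
Moreover $\iota^*Pf_\beta^{(1)}\iota=\iota^*P(\Delta f_\beta-f_\beta^{(2)})\iota=f_\beta T-Tf_\beta$. Since $[e_\beta,X]\in\gl$ commutes with $T$, and $\sum f_\beta[e_\beta,X]=[D,X]$, we get
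\[
\iota^*\{P,[\Omega,X^{(2)}]\}\iota=-a\{T,X\}-[T,[D,X]].
\]
By Lemma~\ref{lem:P}, the left-hand side is $\kappa[T,X]$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:comin}]
Starting from $w_{1,0}=v_\mu$, put
\[
w_{s,t}=f_{\beta_s}^tw_{s,0}\quad(0\leq t\leq b),\qquad w_{s+1,0}=w_{s,b}\qquad(1\leq s\leq r).
\]
Since $\beta_s$ is long and $(\tau_{s-1},\beta_s)=1$, these vectors are nonzero, and $w_{s,0}$ is an extremal vector of weight $b\tau_{s-1}$.

We claim that every $w_{s,t}$ is killed by $\gl\cap\gn$. Assume this for $w_{s,0}$, and let $\alpha$ be a simple root of $\gl$. Then $e_\alpha w_{s,t}=tf_{\beta_s}^{t-1}[e_\alpha,f_{\beta_s}]w_{s,0}$, because $\gp^-$ is abelian. If $\beta_s-\alpha$ is a root, it belongs to $\Psi$, and the choice of $\beta_s$ gives $(\tau_{s-1},\beta_s-\alpha)\leq0$. Then $f_{\beta_s-\alpha}$ kills the extremal vector $w_{s,0}$. The claim follows by induction on $s$.

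On a vector of weight $\eta$ killed by $\gl\cap\gn$, the Casimir element acts as $C_\eta+2D$, so that $D$ acts by $\frac12(C_\mu-C_\eta)$. With $\eta=b\tau_{s-1}-t\beta_s$ and $t<b$, we obtain $[D,f_{\beta_s}]w_{s,t}=\epsilon w_{s,t+1}$, where
\[
\epsilon=(\eta+\rho,\beta_s)-1=b-2t+(\rho,\beta_s)-1 .
\]
If $Tw_{s,t}=\theta w_{s,t}$, then Lemma~\ref{lem:T} with $X=f_{\beta_s}$ yields
\[
Tw_{s,t+1}=\frac{\kappa+\epsilon-a}{\kappa+\epsilon+a}\,\theta w_{s,t+1}
=\frac{n_s+b-1-t}{n_s+a+b-1-t}\,\theta w_{s,t+1}.
\]
Hence $w_{r+1,0}$ is an eigenvector of $T$ with eigenvalue $\prod_s(n_s)_b/(n_s+a)_b$, which is the right-hand side of \eqref{eq:comin}.

Finally, $(\tau_r,\beta)\leq0$ for all $\beta\in\Psi$, and so $\gp^-$ kills $w_{r+1,0}$. The vectors of $V_\mu$ killed by $\gp^-$ form an irreducible $\gl$-module containing $v_\mu^-$. As $T$ is scalar on this module, the proof of Theorem~\ref{thm:comin} is complete.
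\end{proof}

\section{Factorisation of the inverse for $\rGL_n$}\label{sec:GL}

Let $\lambda$, $\mu$ and $p$ be as in Theorem~\ref{thm:GL}, and put $l_i=\lambda_i+n-i$. Let $W$ be the dual of the standard representation, so that the matrix unit $E_{ij}\in\mathfrak{gl}_n$ acts on $W$ by $-e_{ji}$, where $e_{ji}$ is the matrix unit of $\mathrm{End}(W)$. On $V_\lambda\otimes W^{\otimes m}$, let $\Omega_t$ be the operator $\Omega=-\sum E_{ij}\otimes e_{ij}$ acting on $V_\lambda$ and the $t$-th copy of $W$. Let $J_t=\sum_{t'<t}(t'\,t)$ be the Jucys--Murphy elements, acting by permutations of the copies of $W$.

\subsection{A recursion for unitary averages}
Put $Q=[v_\lambda]$ and $\pi=\sum_{i\leq p}e_{ii}$, and define
\[
A_m:=\Av(Q\otimes\pi^{\otimes m})\in\mathrm{End}(V_\lambda\otimes W^{\otimes m}).
\]
Then $A_0=d_\lambda^{-1}$, and $A_m$ commutes with the permutations of the copies of $W$.

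\begin{lem}\label{lem:rec}
For $m\geq1$, we have $(\Omega_m+\lambda_1+n+J_m)A_m=(A_{m-1}\otimes1)(p+J_m)$.
\end{lem}

\begin{proof}
The hypothesis on $\lambda$ gives $E_{ji}v_\lambda=\delta_{ij}\lambda_1v_\lambda$ for $i,j\leq p$. Hence
\[
(\Omega_m+\lambda_1)(Q\otimes\pi^{\otimes m})=-\sum_{i\leq p<j}E_{ji}Q\otimes\pi^{\otimes(m-1)}\otimes e_{ji}.
\]
For $i\leq p<j$, the commutator of the diagonal action of $E_{ji}$ with $Q\otimes\pi^{\otimes(m-1)}\otimes e_{ji}$ has average zero. We expand it by means of
\[
[E_{ji},Q]=E_{ji}Q,\qquad[-e_{ij},\pi]=e_{ij},\qquad[-e_{ij},e_{ji}]=e_{jj}-e_{ii},
\]
and sum over $i\leq p<j$. In this range, $\sum(e_{jj}-e_{ii})=p-n\pi$ and $\sum e_{ij}\otimes e_{ji}=(\pi\otimes(1-\pi))\sigma$, where $\sigma$ is the flip. The result is
\[
-(\Omega_m+\lambda_1)A_m+(A_{m-1}\otimes1-A_m)J_m+p\,A_{m-1}\otimes1-nA_m=0 .
\]
Since $A_m$ commutes with $J_m$, this is the assertion.
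\end{proof}

Now let $m=|\mu|$. Number the boxes of $\mu$ down each column, taking the columns from left to right, and let $c_t=j-i$ be the content of the $t$-th box $(i,j)$. Let $s_1,\dots,s_{\mu_1}$ be the column lengths. Let $W_\mu\subset W^{\otimes m}$ be the subspace on which $J_t=c_t$ for all $t$. By Schur--Weyl duality and the description of Young's basis \cite{ov}, we have $W_\mu\cong V_\mu^\vee$, and the transposition $(t\ t+1)$ acts on $W_\mu$ by $-1$ when $t$ and $t+1$ lie in the same column. Thus $W_\mu$ is the Cartan component of $\bigotimes_j\bigwedge^{s_j}W$. We regard $B$ as an operator on $V_\lambda\otimes W_\mu$, and put
\[
L_t:=\Omega_t+\lambda_1+n+c_t\qquad(1\leq t\leq m).
\]

\begin{prop}\label{prop:factor}
On $V_\lambda\otimes W_\mu$, we have $L_1L_2\cdots L_m=\dfrac{H_\mu\,d_{\lambda+\mu}}{d_\lambda}\,B^{-1}$.
\end{prop}

\begin{proof}
For $F\in V_\lambda\otimes W_\mu$, put $F_t=(A_t\otimes1)F$. Then $J_tF_t=c_tF_t$, and Lemma~\ref{lem:rec} gives $L_tF_t=(p+c_t)F_{t-1}$. Therefore
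\[
L_1\cdots L_mA_mF=d_\lambda^{-1}\prod_t(p+c_t)\cdot F .
\]
On $W_\mu$, the operator $\pi^{\otimes m}$ is the projector onto the irreducible $\rU(p)$-module generated by $\bar v_\mu$. By the hook content formula, this module has dimension $H_\mu^{-1}\prod_t(p+c_t)>0$. Since $\rU(p)$ fixes $Q$, averaging first over $\rU(p)$ in \eqref{eq:B} shows that
\[
A_mF=\frac{\prod_t(p+c_t)}{H_\mu\,d_{\lambda+\mu}}\,BF .
\]
The two identities imply the proposition.
\end{proof}

\subsection{The operator attached to a column}
For a subset $I\subset\{1,\dots,n\}$, let $\varepsilon_I$ be its indicator vector. By Pieri's rule, $V_\lambda\otimes\bigwedge^sW$ is the sum of the representations $V_{\lambda-\varepsilon_I}$ with $\#I=s$ and $\lambda-\varepsilon_I$ dominant.

\begin{lem}\label{lem:column}
For $z\in\mC$, the operator $M(z)=(z+\Omega_1)(z+\Omega_2-1)\cdots(z+\Omega_s-s+1)$ acts on the component $V_{\lambda-\varepsilon_I}$ of $V_\lambda\otimes\bigwedge^sW$ by $\prod_{i\in I}(z-l_i)$.
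\end{lem}

\begin{proof}
Put $Y_t=\Omega_t+J_t$. Apply the factors of $M(z)$ with indices $s,s-1,\dots,t+1$ to a vector of $V_\lambda\otimes\bigwedge^sW$. The result is still alternating in the first $t$ copies of $W$, so $J_t$ acts on it by $1-t$. It follows that $M(z)=(z+Y_1)\cdots(z+Y_s)$ on $V_\lambda\otimes\bigwedge^sW$.

Now $Y_t$ is the operator $\Omega$ for $V_\lambda\otimes W^{\otimes(t-1)}$ and the $t$-th copy of $W$. On the component $V_{\nu-\varepsilon_i}$ of $V_\nu\otimes W$, the operator $\Omega$ is the scalar $-(\nu_i+n-i)$. Decompose $V_\lambda\otimes W^{\otimes s}$ by adding one copy of $W$ at a time. Every chain of highest weights from $\lambda$ to $\lambda-\varepsilon_I$ lowers each coordinate $i\in I$ exactly once, whence the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Group the factors by columns as $L_1\cdots L_m=M_1\cdots M_{\mu_1}$. On $V_\lambda\otimes\bigotimes_j\bigwedge^{s_j}W$, the operator $M_j$ is $M(l_1+j)$ acting on $V_\lambda$ and $\bigwedge^{s_j}W$. The numbers $l_1+j-l_i$ are positive and strictly increasing in $i$. By Lemma~\ref{lem:column}, the operator $M_j$ is thus positive definite, with largest eigenvalue
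\[
\Lambda_j=\prod_{i=1}^{s_j}(l_1+j-l_{n+1-i})=\prod_{i=1}^{s_j}(\lambda_1-\lambda_{n+1-i}+n-i+j).
\]
This eigenvalue occurs only for $I=\{n-s_j+1,\dots,n\}$, that is, on the Cartan component of $V_\lambda\otimes\bigwedge^{s_j}W$.

Put $\Lambda=\prod_j\Lambda_j$. Then $M_1\cdots M_{\mu_1}$ has norm at most $\Lambda$. It acts by $\Lambda$ on the tensor product of the highest weight vectors of all the factors, which generates $\cC$. By Proposition~\ref{prop:factor}, the least eigenvalue of $B$ is $H_\mu d_{\lambda+\mu}/(d_\lambda\Lambda)$, and it occurs on $\cC$.

Conversely, let $F$ be an eigenvector of $B$ for this eigenvalue. Then $\|M_1\cdots M_{\mu_1}F\|=\Lambda\|F\|$, which forces $M_jF=\Lambda_jF$ for $j=\mu_1,\dots,1$ successively. Hence, for each $j$, the operator $\Omega$ for $V_\lambda$ and $\bigwedge^{s_j}W$ takes its largest eigenvalue on $F$. Summing over $j$, we obtain $\Omega F=(\lambda,\mu^\vee)F$, and so $F\in\cC$. This proves (S), and \eqref{eq:hook} follows from Lemma~\ref{lem:reduction}.
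\end{proof}

\appendix
\section{Root data for cominuscule pairs}\label{sec:table}

We list the sequences of Section~\ref{subsec:comin} in the notation of Bourbaki \cite{bou}. Since $c(\lambda,\mu)$ and $c^{\op}(\lambda,\mu)$ are symmetric in $\lambda$ and $\mu$, it suffices to treat the pairs up to order and diagram automorphisms. Each line is read off directly from the definition of $\beta_s$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
\hline
$\g$&$(\varpi,\varpi')$&$r$&$\beta_s$&$n_s$\\
\hline
$\mathfrak{sl}_n$&$(\varpi_p,\varpi_q)$, $p\leq q$&$\min\{p,n-q\}$&$\varepsilon_{p+1-s}-\varepsilon_{q+s}$&$q-p+s$\\
$\mathfrak{so}_N$, $N\geq5$&$(\varpi_1,\varpi_1)$&$2$&$\varepsilon_1-\varepsilon_2,\ \varepsilon_1+\varepsilon_2$&$1,\ \frac N2-1$\\
$\mathfrak{sp}_{2n}$&$(\varpi_n,\varpi_n)$&$n$&$2\varepsilon_{n+1-s}$&$\frac{s+1}2$\\
$\mathfrak{so}_{2n}$&$(\varpi_n,\varpi_n)$&$\lfloor n/2\rfloor$&$\varepsilon_{n-2s+1}+\varepsilon_{n-2s+2}$&$2s-1$\\
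$\mathfrak{so}_{2n}$&$(\varpi_n,\varpi_{n-1})$&$\lfloor(n-1)/2\rfloor$&$\varepsilon_{n-2s}+\varepsilon_{n-2s+1}$&$2s+1$\\
$\mathfrak{so}_{2n}$&$(\varpi_n,\varpi_1)$&$1$&$\varepsilon_1+\varepsilon_n$&$n-1$\\
$E_6$&$(\varpi_1,\varpi_1)$&$2$&$\alpha_1,\ \varpi_3-\varpi_6$&$1,\ 4$\\
$E_6$&$(\varpi_1,\varpi_6)$&$2$&$\varpi_1+\varpi_6-\varpi_2,\ \varpi_2$&$5,\ 8$\\
$E_7$&$(\varpi_7,\varpi_7)$&$3$&$\alpha_7,\ \varpi_6-\varpi_1,\ \varpi_1$&$1,\ 5,\ 9$\\
\hline
\end{tabular}
\end{center}

In the three exceptional cases, the roots $\beta_s$ have heights $(1,7)$, $(5,11)$ and $(1,9,17)$, and the weights $(\tau_1,\dots,\tau_r)$ are respectively
\[
(\varpi_3-\varpi_1,\ \varpi_6-\varpi_1),\qquad(\varpi_2-\varpi_1,\ -\varpi_1),\qquad(\varpi_6-\varpi_7,\ \varpi_1-\varpi_7,\ -\varpi_7).
\]

\end{document}
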